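\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Plan}{\textsc{Plan}}
\newcommand{\abc}[3]{\ensuremath{\textup{#1}|\,#2\,|#3}}

\title{Optimal Competitive Ratios for\\ Online Scheduling on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine optimal competitive ratios for non-preemptive scheduling on unrelated machines when jobs arrive over time. Let each job have an arbitrary nondecreasing cost function of its completion time, and let the objective be the sum or the maximum of the costs. An online algorithm can match the optimal offline cost if its completion times are divided by $\ph^2=(3+\sqrt5)/2\approx2.618$. No smaller factor suffices, even with randomization. With precedence constraints the optimal factor is exactly $3$. Hence $\ph^2$ and $3$ are the optimal competitive ratios for the maximum weighted completion time. For $\sum w_jC_j^\alpha$ the optimal ratios are $\ph^{2\alpha}$ and $3^\alpha$, up to a factor polynomial in $\alpha$.

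For the total weighted completion time with precedence constraints, we prove that the optimal randomized competitive ratio is exactly $1+1/\ln2\approx2.443$. The algorithm of Bienkowski, Kraska, and Liu is therefore best possible; the previous lower bound was $e/(e-1)\approx1.582$. For this objective without precedence constraints we do not obtain a tight bound, but we show that unrelated machines are strictly harder than a single machine for deterministic algorithms.
\end{abstract}

\noindent\textbf{Keywords}: online scheduling, optimal competitive ratio, unrelated machines, precedence constraints, general cost functions

\section{Introduction}

Competitive analysis~\cite{ST85} judges an online algorithm by the worst ratio between its cost and the optimal offline cost. The basic question about an online problem is the smallest ratio that any algorithm can attain. For jobs that arrive over time and objectives built from weighted completion times, this question has been studied for thirty years, and exact answers are rare beyond a single machine. G\"unther, Maurer, Megow, and Wiese~\cite{GMMW} showed that, for a fixed number of machines, the optimal ratio can often be approximated by a finite enumeration. Their method does not give the value in closed form, and it does not give the limit as the number of machines grows. It also does not cover non-preemptive scheduling on unrelated machines, which has the widest gap in their table of known bounds.

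In this work we determine several optimal ratios for that setting exactly. The upper bounds come from one simple algorithm that handles arbitrary cost functions. Our main contribution is a set of matching lower bounds. They hold against randomized algorithms and show that planning in geometrically growing phases, the standard approach since the 1990s, is optimal for these problems.

\subsection{Problem Definition and Previous Results}

\textbf{Competitive analysis.} An online algorithm is \emph{$\rho$-competitive} if on every instance its expected cost is at most $\rho$ times the optimal cost. The adversary is oblivious, and running time is not restricted. The \emph{optimal competitive ratio} is the infimum of the achievable values $\rho$, over deterministic or over randomized algorithms.

\medskip\noindent
\textbf{Online scheduling.} Job $j$ becomes known at its release date $r_j\ge0$. It needs time $p_{ij}\in(0,\infty]$ on machine $i$, where at least one of these values is finite, and it must run on one machine without interruption. The number of machines is arbitrary. Under \emph{restricted assignment}, job $j$ has one size $p_j$ and a set of eligible machines. If there are \emph{precedence constraints}, the predecessors of $j$ are released no later than $j$, and these relations are revealed at time $r_j$. Otherwise the jobs are \emph{independent}.

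Each job has a nondecreasing cost function $f_j:[0,\infty)\to[0,\infty)$. For a vector $C$ of completion times, the objective is
\[
F(C)=\sum_jf_j(C_j)\qquad\text{or}\qquad F(C)=\max_jf_j(C_j).
\]
General cost functions can express hard deadlines, so no finite competitive ratio exists for them. The natural guarantee rescales time instead of cost.

\begin{defn}
An online algorithm has \emph{slowdown} $c$ if its completion times $C$ satisfy $\mathbb E[F(C/c)]\le F(x)$ for every instance and the completion times $x$ of every feasible schedule.
\end{defn}

For $\sum w_jC_j$ and $\max w_jC_j$ with weights $w_j\ge0$, slowdown $c$ is the same as being $c$-competitive. For $\sum w_jC_j^\alpha$ it is the same as being $c^\alpha$-competitive. Some of our instances use weight zero; sufficiently small positive weights give the same bounds.

\medskip\noindent
\textbf{Previous results.} For \abc{R}{r_j}{\sum w_jC_j}, the phase-based algorithm of Hall, Schulz, Shmoys, and Wein~\cite{HSSW} is $4$-competitive. Chakrabarti et al.~\cite{CPSSSW} obtained $2/\ln2$ by shifting the phases at random. Bienkowski, Kraska, and Liu~\cite{BKL} improved these bounds to $3$ and $1+1/\ln2$. All four bounds also hold with precedence constraints.

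The best lower bounds, with or without precedence constraints, come from a single machine. They are $2$ for deterministic algorithms~\cite{HV} and $e/(e-1)$ for randomized ones~\cite{SV}. For $\max w_jC_j$, the optimal deterministic ratio on a single machine is $2$~\cite{Li,CLLZ}. To our knowledge, no tight bound was known for any of these weighted objectives on unrelated machines. Appendix~\ref{app:related} gives more background.

\subsection{New Results and Methodology}

Let $\ph=(1+\sqrt5)/2$, so that $\ph^2=\ph+1$. We prove the following.
\begin{itemize}
\item For independent jobs the optimal slowdown is exactly $\ph^2$ (Theorem~\ref{thm:main}). With precedence constraints it is exactly $3$ (Theorem~\ref{thm:prec}). Both values hold for deterministic and for randomized algorithms, and both are the optimal competitive ratios for $\max w_jC_j$.
\item The optimal randomized competitive ratio for \abc{R}{r_j,prec}{\sum w_jC_j} is exactly $1+1/\ln2$ (Theorem~\ref{thm:rand}).
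\item For the monomial objectives $\sum w_jC_j^\alpha$ considered in~\cite{GMMW}, the optimal ratios are $\ph^{2\alpha}$ and $3^\alpha$ up to a factor $\alpha^{O(1)}$ (Theorem~\ref{thm:mono}).
\end{itemize}
We do not determine the optimal ratio for \abc{R}{r_j}{\sum w_jC_j}. For deterministic algorithms we show that it lies between $2.01$ and $\ph^2$ (Theorem~\ref{thm:two}).

Our algorithm uses geometric phases as in~\cite{HSSW,CPSSSW}. It charges a penalty for postponed jobs as in~\cite{HJ,BKL}, and like these algorithms it solves an NP-hard problem in each phase. We choose the penalty so that a single potential argument covers all cost functions.

The lower bound $\ph^2$ combines two effects. The first is the waiting argument of Hoogeveen and Vestjens~\cite{HV}: an algorithm with slowdown $c$ cannot start a job of size $p$ before time $p/(c-1)$. The second is a \emph{ladder} of jobs with slowly growing sizes. The assignment of the smallest jobs must be fixed early, and it determines the assignment of all larger ones. In the end some machine has to process two jobs of nearly equal size. This forces $c\ge2+1/(c-1)$, that is, $c\ge\ph^2$.

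With precedence constraints, the offline schedule can prepare for a job before its release. We hide the useful predecessors among many identical ones, a familiar device in online lower bounds (see, e.g.,~\cite{AE}). For the bound $1+1/\ln2$ we arrange that every running job delays all requests that arrive after its start. We then prove that no schedule copes with this better than doubling does.

\medskip\noindent
\textbf{Outline of the paper.} Section~\ref{sec:tech} defines the algorithm and Section~\ref{sec:alg} analyzes it. Section~\ref{sec:lb} proves the matching lower bound, and Section~\ref{sec:prec} extends both to precedence constraints. Section~\ref{sec:rand} treats randomized algorithms for the total weighted completion time. Section~\ref{sec:minsum} covers the remaining min-sum objectives.

\section{General Techniques}\label{sec:tech}

\paragraph{Phases and plans.}
Fix $a\ge2$ and $\omega\in[0,1)$. If there are precedence constraints, we require $a=2$. For $k\in\mathbb Z$ let
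\[
T_k=a^{k+\omega},\qquad \ell_k=T_{k+1}-T_k=(a-1)T_k,\qquad \pi_k=T_{k+1}+\ell_k .
\]
\emph{Phase $k$} is the interval $[T_k,T_{k+1}]$. Let $U_k$ be the set of jobs that are released by time $T_k$ and were not processed in an earlier phase.

A \emph{plan} for phase $k$ is a feasible schedule, within the phase, of a set $S\subseteq U_k$ that contains all unfinished predecessors of its members. Let $z_j$ be the completion time of $j$ in the plan if $j\in S$, and let $z_j=\pi_k$ if $j\in U_k\setminus S$. The \emph{value} of the plan is the sum or the maximum, according to the objective, of $f_j(z_j)$ over $j\in U_k$.

\begin{defn}
At each time $T_k$, algorithm $\Plan(a,\omega)$ executes a plan of minimum value. Among such plans it chooses one with the largest number of jobs.
\end{defn}

The minimum exists. It suffices to consider plans in which each job starts as early as the machine orders and the precedence constraints permit, and there are finitely many of these.

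\begin{lem}\label{lem:finite}
$\Plan(a,\omega)$ processes every job, and it is idle in all but finitely many phases.
\end{lem}
\begin{proof}
No job fits into phase $k$ if $k$ is small enough. Now let $k$ be so large that all jobs are released and $\ell_k\ge\sum_j\max\{p_{ij}:p_{ij}<\infty\}$. Take a plan of minimum value in which no job can start earlier. Some machine is busy at every moment until this plan ends. We can therefore append the missing jobs one at a time and finish by $T_{k+1}<\pi_k$. This does not increase the value, so the algorithm processes all of $U_k$.
\end{proof}

\paragraph{Rearranging a reference schedule.}
For the analysis, fix any feasible \emph{reference schedule} with completion times $x_j$. Job $j$ is \emph{due in phase $k$} if $r_j\le T_k$ and $x_j\le\ell_k$. It is then also due in every later phase. We distinguish three kinds of jobs that are due in phase $k$, and set
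\[
g_k(j)=\begin{cases}
T_k+x_j-T_{k-1}&\text{if $x_j\le\ell_{k-1}$ and $r_j>T_{k-1}$ \quad($j$ is \emph{urgent}),}\\
T_k+\ell_{k-1}=\pi_{k-1}&\text{if $x_j\le\ell_{k-1}$ and $r_j\le T_{k-1}$ \quad($j$ is \emph{overdue}),}\\
T_k+x_j&\text{if $x_j>\ell_{k-1}$ \quad($j$ is \emph{regular}).}
\end{cases}
\]
Thus $g_k(j)\le T_{k+1}$, and $j$ is overdue exactly if it was already due in phase $k-1$.

\begin{lem}\label{lem:rearrange}
Some plan for phase $k$ processes exactly the due jobs of $U_k$ and completes each such job $j$ by time $g_k(j)$.
\end{lem}
\begin{proof}
First let the jobs be independent, and keep the machine assignment of the reference schedule. On each machine, start at time $T_k$ and process without idle time the urgent jobs, then the overdue jobs, then the regular jobs. Use the reference order within each kind. Consider a job $j$ together with the jobs that now precede it on its machine. The reference schedule runs all of them on that machine within $[T_{k-1},x_j]$ if $j$ is urgent, within $[0,\ell_{k-1}]$ if $j$ is overdue, and within $[0,x_j]$ if $j$ is regular. This gives the bound $g_k(j)$.

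With precedence constraints we have $a=2$ and $\ell_{k-1}=T_{k-1}$. Since $x_j>r_j$, no job is urgent. Every predecessor of a due job is due. So we can restrict the reference schedule to the due jobs of $U_k$ and delay it by $T_k$.
\end{proof}

\paragraph{Target times.}
Let $\kappa(j)$ be the first phase in which $j$ is due. The \emph{target time} of $j$ is $b_j=g_{\kappa(j)}(j)$. Further, let
\[
h_k(j)=\max\{b_j,\pi_k\}\ \text{ if } r_j\le T_k,\qquad h_k(j)=b_j\ \text{ otherwise.}
\]

\begin{lem}\label{lem:targets}
Let $r_j\le T_k$. If $j$ is not due in phase $k$, then $b_j\ge\pi_k$. If $j$ is due in phase $k$, then $b_j\le\pi_k$ and $g_k(j)\le h_{k-1}(j)$.
\end{lem}
\begin{proof}
Write $\kappa=\kappa(j)$. If $j$ is not due, then $\kappa>k$ and so $r_j\le T_{\kappa-1}$. As $j$ is not due in phase $\kappa-1$, we get $x_j>\ell_{\kappa-1}$. Hence $b_j=T_\kappa+x_j>\pi_{\kappa-1}\ge\pi_k$.

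If $j$ is due, then $\kappa\le k$ and $b_j\le T_{\kappa+1}\le\pi_k$. For $\kappa=k$ we have $g_k(j)=b_j\le h_{k-1}(j)$. For $\kappa<k$ the job is overdue, and $g_k(j)=\pi_{k-1}\le h_{k-1}(j)$.
\end{proof}

\section{An Optimal Online Algorithm}\label{sec:alg}

The algorithm does not know the reference schedule, and it may complete individual jobs long after their target times. Its total cost is nevertheless bounded by the cost of the target times.

\begin{lem}\label{lem:potential}
The completion times $C$ of $\Plan(a,\omega)$ satisfy $F(C)\le F(b)$.
\end{lem}
\begin{proof}
Let $y^k_j=C_j$ if $j$ is processed in phase $k$ or earlier, and let $y^k_j=h_k(j)$ otherwise. By Lemma~\ref{lem:finite} and since $\pi_k\to0$ as $k\to-\infty$, we have $y^k=b$ for small $k$ and $y^k=C$ for large $k$. It suffices to show $F(y^k)\le F(y^{k-1})$. The two vectors differ only on $U_k$, where $y^{k-1}_j=h_{k-1}(j)$.

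Let $A$ be the set of due jobs in $U_k$, and let $z$ belong to the plan that the algorithm chooses. For $j\in U_k$ we have $y_j^k=z_j$ if $j$ is in this plan. Otherwise $z_j=\pi_k$ and $y^k_j=\max\{b_j,\pi_k\}$. By Lemma~\ref{lem:targets}, this maximum is $\pi_k$ for $j\in A$ and $b_j$ for $j\notin A$.

For the sum objective we compare the chosen plan with the plan of Lemma~\ref{lem:rearrange} and obtain
\begin{align*}
\sum_{j\in U_k}f_j(y^k_j)
&\le\sum_{j\in U_k}f_j(z_j)+\sum_{j\in U_k\setminus A}\bigl(f_j(b_j)-f_j(\pi_k)\bigr)\\
&\le\sum_{j\in A}f_j(g_k(j))+\sum_{j\in U_k\setminus A}f_j(b_j)
\ \le\ \sum_{j\in U_k}f_j(h_{k-1}(j)).
\end{align*}
The first step uses that each difference is nonnegative, and the last step uses Lemma~\ref{lem:targets}.

For the maximum objective let $M=\max_{j\in U_k}f_j(h_{k-1}(j))$. The plan of Lemma~\ref{lem:rearrange} has value at most $M$, because $g_k(j)\le h_{k-1}(j)$ on $A$ and $\pi_k\le b_j\le h_{k-1}(j)$ on $U_k\setminus A$. Hence $f_j(z_j)\le M$ for all $j\in U_k$. Also $f_j(b_j)\le M$, and each $y^k_j$ equals $z_j$ or $b_j$.
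\end{proof}

\begin{thm}\label{thm:upper}
For independent jobs there is a deterministic online algorithm with slowdown $\ph^2$.
\end{thm}
\begin{proof}
Let $a=\ph^2$, so that $a-1=\ph$. Consider a job $j$ and put $t=T_{\kappa(j)-1}$. In phase $\kappa(j)$ the job is not overdue. If it is urgent, then $x_j>t$ and $b_j=\ph t+x_j<\ph^2x_j$. If it is regular, then $x_j>\ph t$ and $b_j=\ph^2t+x_j<\ph^2x_j$.

Run $\Plan(\ph^2,0)$ with the cost functions $u\mapsto f_j(u/\ph^2)$. Lemma~\ref{lem:potential} gives $F(C/\ph^2)\le F(b/\ph^2)\le F(x)$.
\end{proof}

\section{The Matching Lower Bound}\label{sec:lb}

Fix $\eps\in(0,1/2]$. Let $\lambda=1+\eps$ and $n=\lceil\log_\lambda(3/\eps)\rceil$. We use restricted assignment on $6n+6$ machines, which form $2n+2$ \emph{blocks} of three machines each. The blocks are arranged in the row
\[
B_{-(n+1)},\dots,B_{-1},B_1,\dots,B_{n+1}.
\]
A \emph{scenario} contains the following jobs.
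\begin{itemize}
\item The \emph{ladder jobs} are released at time $1$ and are the same in all scenarios. Three \emph{central} jobs have size $1/\eps$ and are eligible on $B_{-1}\cup B_1$. For each $k\in\{1,\dots,n\}$ and $\sigma\in\{-1,1\}$, three jobs have size $\lambda^k/\eps$ and are eligible on $B_{\sigma k}\cup B_{\sigma(k+1)}$.
\item Two \emph{blockers} of size $\lambda^n/\eps$ are released at time $3/\eps$. They are eligible on $B_{s(n+1)}$, where the \emph{side} $s\in\{-1,1\}$ depends on the scenario.
\item There is at most one \emph{probe}. It is released at a time $\lambda^g$ with $g\in\{1,\dots,2n\}$, has size $\eps\lambda^g$, and is eligible on a single machine $v$.
\end{itemize}
There are $2+4n(6n+6)$ scenarios. Each job gets the deadline $d_j=r_j+p_j$. Ladder jobs and blockers satisfy $r_j\le\eps p_j$, and hence $d_j\le\lambda p_j$. The probe has deadline $\lambda^{g+1}$.

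\begin{lem}\label{lem:feasible}
In every scenario all deadlines can be met.
\end{lem}
\begin{proof}
We give each job its own machine and start it at its release date. By symmetry let $s=1$. Reserve $v$ for the probe, choosing $v$ arbitrarily if there is no probe. Between any two consecutive blocks lies one triple of ladder jobs. Each triple to the left of the block of $v$ fills its left block. Each triple to the right of that block puts two jobs on its left block and one on its right block. Two machines of $B_{n+1}$ remain for the blockers.
\end{proof}

\begin{lem}\label{lem:late}
Every deterministic online algorithm has, in some scenario, a job with $C_j\ge\ph^2d_j/\lambda^2$.
\end{lem}
\begin{proof}
Call such a job \emph{late}, and suppose that no scenario has a late job. We examine the two scenarios without a probe.

\emph{Step 1: no job of size $p$ starts before time $p/\ph$.} Suppose that one starts on machine $v$ at time $S<p/\ph$. Then $1\le S<\lambda^n/\eps\le\lambda^{2n}$, so there is $g\in\{1,\dots,2n\}$ with $\lambda^{g-1}\le S<\lambda^g$. Add the probe for $v$ and $g$. The input up to time $S$ is unchanged, so $v$ is busy from $S$ until $S+p>\ph^2S$. The probe finishes after that time, and its deadline is at most $\lambda^2S$. It is late.

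\emph{Step 2: no machine processes two jobs.} Suppose that a job of size $p$ precedes a job $j$ on the same machine. Sizes of jobs that share an eligible machine differ by a factor of at most $\lambda$. By Step~1 the first job finishes no earlier than $p/\ph+p=\ph p$. Thus
\[
C_j\ge\ph p+p_j\ge\ph^2p_j/\lambda\ge\ph^2d_j/\lambda^2,
\]
and $j$ is late.

\emph{Step 3: counting.} The central jobs are not late, so they finish before $\ph^2/(\lambda\eps)<3/\eps$. They therefore start before the blockers are released, and they use the same machines in both scenarios. For some $s\in\{-1,1\}$, at least two of them run in $B_s$. Consider the scenario with this side $s$. The blocks $B_s,\dots,B_{s(n+1)}$ receive these two jobs, $3n$ other ladder jobs, and both blockers. These are $3n+4$ jobs on $3n+3$ machines, which contradicts Step~2.
\end{proof}

Repeating the scenarios at growing time scales defeats randomized algorithms without using more machines.

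\begin{lem}\label{lem:repeat}
Consider finitely many scenarios on a common set of machines, with positive release dates and with deadlines on some of the jobs. Suppose that the deadlines can be met in each scenario, and that every deterministic online algorithm has, in some scenario, a job with $C_j\ge c\,d_j$, where $c\ge1$. Then no randomized algorithm has competitive ratio below $c$ for $\max w_jC_j$, or slowdown below $c$ for the sum objective.
\end{lem}
\begin{proof}
Let $N$ be the number of scenarios. We present $R$ rounds. Round $i$ is an independent, uniformly random scenario with all times multiplied by $K^i$. Choose $K$ so large that every release date of round $i+1$ exceeds $c$ times every deadline of round $i$. Give weight $1/d_j$ to jobs with a deadline and weight $0$ to the others. Offline, all deadlines can be met: jobs that are not needed for this are postponed until after the last round. So the optimum is at most $1$.

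Fix a deterministic algorithm and the first $i-1$ rounds. Its treatment of round $i$ is a deterministic online algorithm for the scaled scenarios. Whether a job of this round has $C_j\ge c\,d_j$ is decided before round $i+1$ begins. This event thus has conditional probability at least $1/N$. The expected cost is at least $(1-(1-1/N)^R)\,c$, which tends to $c$. Averaging over the random bits of a randomized algorithm proves the first claim.

For the second claim use a single round, with $f_j(t)=1$ if $t>d_j$ and $f_j(t)=0$ otherwise. Jobs without a deadline have cost $0$. The optimum is $0$. An algorithm with slowdown below $c$ would, with probability one, have $C_j<c\,d_j$ for all jobs in all scenarios. This is impossible.
\end{proof}

Since $n=O(\eps^{-1}\log\eps^{-1})$, the construction fits on $m$ machines for some $\eps=O(\log m/m)$. Combining the three lemmas with Theorem~\ref{thm:upper} gives our main result.

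\begin{thm}\label{thm:main}
For independent jobs on unrelated machines, the optimal slowdown is $\ph^2$. This holds for the sum and the maximum objective, and for deterministic and randomized algorithms. The optimal competitive ratio for \abc{R}{r_j}{\max w_jC_j} is $\ph^2$. On $m$ machines it is at least $\ph^2-O(\log m/m)$, even under restricted assignment.
\end{thm}

\section{Extension to Precedence Constraints}\label{sec:prec}

\paragraph{Upper bound.}
For $a=2$, phase $\kappa(j)$ is the first one with $T_{\kappa(j)}\ge x_j$, and $j$ is regular in it. Hence
\begin{equation}\label{eq:two}
b_j=T_{\kappa(j)}+x_j<3x_j .
\end{equation}
By Lemma~\ref{lem:potential}, $\Plan(2,0)$ with the cost functions $u\mapsto f_j(u/3)$ has slowdown $3$.

\paragraph{Lower bound.}
We keep the ladder jobs and blockers of Section~\ref{sec:lb} and change the probes. Add a machine $v_0$, and let $\eta=\eps/3$ and $H=\lceil\lambda^{2n}/\eta\rceil+2$.

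Every scenario contains one \emph{route} $(v,g,h)$ for each machine $v\ne v_0$, each $g\in\{1,\dots,2n\}$, and each $h\in\{1,\dots,H\}$. A route is a chain of two jobs that are released at time $\eta$ and have no deadline. The first is a \emph{gate} of size $\eta$ that must run on $v$. The second has size $\lambda^g$ and must run on $v_0$.

A scenario again has at most one probe, which now belongs to a route $(v,g,h)$. It is released at time $\lambda^g$ and succeeds the second job of that route. It has size $\eta$, must run on $v_0$, and has deadline $\lambda^{g+1}$.

\begin{lem}\label{lem:late3}
In each of these scenarios all deadlines can be met. Every deterministic online algorithm has, in some scenario, a job with $C_j\ge3d_j/\lambda^2$.
\end{lem}
\begin{proof}
Schedule the ladder jobs and blockers as in Lemma~\ref{lem:feasible}; they start at time $1$ or later. Run the gate of the probe's route during $[\eta,2\eta]$, and then run the second job and the probe. The probe finishes at $\lambda^g+3\eta\le\lambda^{g+1}$. All other routes are processed at the end.

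Now call a job late if $C_j\ge3d_j/\lambda^2$, and suppose that no scenario has a late job. We follow the proof of Lemma~\ref{lem:late} in the two scenarios without a probe.

Suppose that a ladder job or blocker of size $p$ starts on $v$ at a time $S<p$. Choose $g\in\{1,\dots,2n\}$ with $\lambda^{g-1}\le S<\lambda^g$. Fewer than $H$ gates have been started on $v$ by time $S$, so some route $(v,g,h)$ is untouched. Add its probe. The gate cannot start before $S+p>2S$, so the probe finishes after $2S+\lambda^g>3S$. Its deadline is at most $\lambda^2S$, and it is late.

So no ladder job or blocker of size $p$ finishes before time $2p$. If another such job $j$ follows it on the same machine, then $C_j\ge2p+p_j\ge3p_j/\lambda\ge3d_j/\lambda^2$. Hence each machine processes at most one of these jobs. The central jobs finish before $3/(\lambda\eps)<3/\eps$, and the counting in Step~3 gives the same contradiction as before.
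\end{proof}

Lemma~\ref{lem:repeat} applies to these scenarios. Letting $\eps\to0$ yields the following.

\begin{thm}\label{thm:prec}
With precedence constraints, the optimal slowdown on unrelated machines is $3$. This holds for both objectives, and for deterministic and randomized algorithms. The optimal competitive ratio for \abc{R}{r_j,prec}{\max w_jC_j} is $3$. The lower bounds hold already for chains.
\end{thm}

\section{Randomized Algorithms}\label{sec:rand}

Randomization did not help in the previous sections. For $\sum w_jC_j$ the ratio $1+1/\ln2$ of~\cite{BKL} is achievable, and Lemma~\ref{lem:potential} gives a short proof of this. Run $\Plan(2,\omega)$ with $\omega$ uniform in $[0,1)$, and take an optimal schedule as the reference. Then $T_{\kappa(j)}=2^{\xi}x_j$ with $\xi$ uniform in $[0,1)$. So~\eqref{eq:two} gives $\mathbb E[b_j]=(1+1/\ln2)\,x_j$. We now show that this ratio is optimal.

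\paragraph{The instance.}
Fix $\eps\in(0,1)$ and a large integer $n$. Let $\lambda=1+\eps$, $y_i=\lambda^i$, $Y=y_n$, and $\eta=\eps/n^2$. There are machines $M_0,\dots,M_n$, and every job is eligible on just one of them. Let $Q=(n+1)(Y/\eta+1)$ and $H=\lceil nQ/\eps\rceil$.

For each $i\in\{1,\dots,n\}$ and $h\in\{1,\dots,H\}$ there is a \emph{route} $(i,h)$. It is a chain of jobs of weight $0$, all released at time $0$. It begins with one \emph{gate} of size $\eta$ on each of $M_1,\dots,M_{i-1}$. It ends with a \emph{long job} of size $y_i$ on $M_i$.

Choose $h_1,\dots,h_n$ independently and uniformly from $\{1,\dots,H\}$. At time $y_i$ we release \emph{request} $i$. It has size $\eta$ and weight $1/y_i$, runs on $M_0$, and succeeds the long job of route $(i,h_i)$.

\begin{lem}\label{lem:opt}
The optimal cost is at most $\lambda n$.
\end{lem}
\begin{proof}
Process the $n(n-1)/2$ gates of the chosen routes one after another. Then start their long jobs simultaneously, and run the requests in order as early as possible. Request $i$ finishes by $y_i+n(n+1)\eta/2\le y_i+\eps\le\lambda y_i$. The other routes come last.
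\end{proof}

\begin{lem}\label{lem:starts}
Fix a deterministic online algorithm, and let $s_i$ be the start time of the long job of route $(i,h_i)$. With probability at least $1-\eps$, the following holds for all $i$ and $i'$:
\begin{equation}\label{eq:starts}
s_i\ge y_i,\qquad\text{and}\qquad s_{i'}<y_i\ \Longrightarrow\ s_i\ge s_{i'}+y_{i'} .
\end{equation}
\end{lem}
\begin{proof}
The algorithm starts at most $Q$ jobs before time $Y$. Its decisions before time $y_i$ are independent of $h_i$. So it starts a job of route $(i,h_i)$ before time $y_i$ with probability at most $Q/H\le\eps/n$. Suppose that this happens for no $i$. Then $s_i\ge y_i$ for all $i$.

If $s_{i'}<y_i$, then $y_{i'}<y_i$, so route $(i,h_i)$ has a gate on $M_{i'}$. This gate starts no earlier than $y_i>s_{i'}$. It must therefore wait until the long job on $M_{i'}$ finishes at time $s_{i'}+y_{i'}$.
\end{proof}

Condition~\eqref{eq:starts} does not force the algorithm to work in phases. For instance, the staggered times $s_i=\ph y_i$ satisfy it. The next lemma shows that no solution is better on average than doubling. Its proof gives two lower bounds on the same quantity and combines them by an elementary inequality, which we verify in Appendix~\ref{app:proofs}.

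\begin{lem}\label{lem:ineq}
Let $\gamma=2-1/\ln2$. For all $\rho>1$ and $\theta\in(0,1]$,
\[
\gamma(1+\theta)\Bigl(1-\frac1\rho\Bigr)+(1-\gamma)\frac{\rho-1}{\theta}\ \ge\ \log_2\rho .
\]
\end{lem}

\begin{lem}\label{lem:doubling}
If $s_1,\dots,s_n$ satisfy~\eqref{eq:starts}, then $\eps\sum_is_i/y_i\ge\log_2Y-2$.
\end{lem}
\begin{proof}
Put $s(y)=s_i$ for $y\in(y_{i-1},y_i]$, where $y_0=1$. Then
\[
I:=\int_1^Y\frac{s(y)}{y^2}\,dy=\eps\sum_i\frac{s_i}{y_i}.
\]
For $t\ge1$ let $u(t)=\max(\{1\}\cup\{y_i:s_i\le t\})$. This is a nondecreasing step function with $u(t)\le t$. Let $t_1<\dots<t_K$ be its jump points in $(1,Y)$, and put $t_0=1$ and $t_{K+1}=Y$. For $0\le k\le K$ define
\[
\rho_k=t_{k+1}/t_k>1,\qquad \theta_k=u(t_k)/t_k\in(0,1].
\]

For $k\ge1$ some index $i'$ has $s_{i'}=t_k$ and $y_{i'}=u(t_k)$. By~\eqref{eq:starts}, $s(y)\ge t_k+u(t_k)$ for all $y\in(t_k,Y]$. Integrating over each interval $(t_k,t_{k+1}]$ gives
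\begin{equation}\label{eq:first}
I\ \ge\ \sum_{k=0}^K(1+\theta_k)\Bigl(1-\frac1{\rho_k}\Bigr)-2,
\end{equation}
because the term for $k=0$ is at most $2$.

On the other hand, $s(y)>t$ whenever $y>u(t)$. Writing $s(y)$ as the measure of $\{t\ge0:t<s(y)\}$ and exchanging the integrals, we get
\begin{equation}\label{eq:second}
I\ \ge\ \int_1^Y\Bigl(\frac1{u(t)}-\frac1Y\Bigr)dt\ \ge\ \sum_{k=0}^K\frac{\rho_k-1}{\theta_k}-1 .
\end{equation}
Add $\gamma$ times~\eqref{eq:first} and $1-\gamma$ times~\eqref{eq:second}. By Lemma~\ref{lem:ineq}, $I\ge\sum_k\log_2\rho_k-2=\log_2Y-2$.
\end{proof}

\begin{thm}\label{thm:rand}
The optimal randomized competitive ratio for \abc{R}{r_j,prec}{\sum w_jC_j} is $1+1/\ln2$. The lower bound holds already for chains of jobs that are each eligible on one machine.
\end{thm}
\begin{proof}
Request $i$ finishes after $s_i+y_i$. By Lemmas~\ref{lem:starts} and~\ref{lem:doubling}, every deterministic algorithm has expected cost at least
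\[
(1-\eps)\Bigl(n+\frac{n\log_2\lambda-2}{\eps}\Bigr).
\]
By averaging, every randomized algorithm has at least this expected cost on some instance. Divide by the bound $\lambda n$ of Lemma~\ref{lem:opt} and let $n\to\infty$. The competitive ratio is at least
\[
\frac{1-\eps}{1+\eps}\Bigl(1+\frac{\log_2(1+\eps)}{\eps}\Bigr),
\]
which tends to $1+1/\ln2$ as $\eps\to0$.
\end{proof}

\section{Monomial and Linear Min-Sum Objectives}\label{sec:minsum}

For monomial costs our bounds determine the exponential growth rate of the optimal ratio.

\begin{thm}\label{thm:mono}
Let $\alpha\ge2$. The optimal deterministic and randomized competitive ratios for \abc{R}{r_j}{\sum w_jC_j^\alpha} lie between $\ph^{2\alpha}/\alpha^{O(1)}$ and $\ph^{2\alpha}$. With precedence constraints they lie between $3^\alpha/\alpha^{O(1)}$ and $3^\alpha$.
\end{thm}
\begin{proof}
The upper bounds are the slowdown guarantees. For the lower bounds, let $c=\ph^2$ or $c=3$, and take the corresponding scenarios with $\eps=1/\alpha$. Since $n=O(\alpha\log\alpha)$ and $\lambda^{2n}=O(\alpha^2)$, the number $N$ of scenarios is polynomial in $\alpha$. Give weight $d_j^{-\alpha}$ to jobs with a deadline and weight $0$ to the others. The optimum is at most $6n+6$. By Lemmas~\ref{lem:late} and~\ref{lem:late3}, the expected cost of any algorithm on a uniformly random scenario is at least $(c/\lambda^2)^\alpha/N\ge c^\alpha/(e^2N)$.
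\end{proof}

For $\alpha=1$ the ladder is too weak, since one late job among many hardly affects the sum. A shorter version still shows that the optimal single-machine ratio $2$~\cite{AP} does not carry over to unrelated machines.

\begin{thm}\label{thm:two}
The optimal deterministic competitive ratio for \abc{R}{r_j}{\sum w_jC_j} lies between $2.01$ and $\ph^2$. The lower bound holds for restricted assignment on two machines.
\end{thm}
\begin{proof}
The upper bound is a special case of Theorem~\ref{thm:upper}. Suppose that a deterministic algorithm is $2.01$-competitive. It never starts a job of size $p$ at a time $S<p/1.01$. Otherwise $S+p>2.01S$, and we release just after time $S$ a very short, very heavy job that is eligible only on the same machine.

At time $0$ release a job $A$ of size $1$ and weight $2$, and a job $B$ of size $1.75$ and weight $10$. Both are eligible on both machines. Job $B$ starts after time $1.73$ and finishes after time $3.48$. Let $S>0.99$ be the start time of $A$ if no other job arrives. If $S\ge1.73$, the cost exceeds $2\cdot2.73+34.8=40.26$. This is more than $2.01$ times the optimum $19.5$.

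So $S<1.73$, and we may assume that $A$ runs on machine $1$. At time $S+0.01>1$, release a job $X$ of size $1$ and weight $1$ that is eligible only on machine $2$. Offline, we run $B$ on machine $1$, and $A$ and $X$ on machine $2$, at cost $S+20.51$. The algorithm may therefore pay at most $2.01S+41.23$.

If $B$ runs after $A$ or after $X$ on the same machine, the algorithm pays at least
\[
2(S+1)+10(S+2.75)+(S+1)=13S+30.5,
\]
which is too much because $S>0.99$. Otherwise $B$ precedes $X$ on machine $2$. The cost then exceeds $2(S+1)+34.8+4.48=2S+41.28$, which is too much because $S<1.73$.
\end{proof}

\section{Conclusions}

We have determined the optimal slowdown for general cost functions on unrelated machines, with and without precedence constraints. We have also determined the optimal randomized ratio for the total weighted completion time with precedence constraints. In each case an algorithm with fixed geometric phases is optimal.

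The other three ratios for the total weighted completion time remain open; Table~\ref{tab:results} lists the gaps. Our lower bounds also rely on the fact that a running job cannot be interrupted, and the optimal slowdown with preemption is unknown.

\appendix
\section{Related Work}\label{app:related}

\paragraph{Sum of weighted completion times.}
The algorithm of~\cite{BKL} optimizes in each phase over all released jobs, including the finished ones, and is analyzed by a factor-revealing linear program. Ours optimizes over the unfinished jobs only and uses a larger penalty. J\"ager, Lindermayr, and Zondervan~\cite{JLZ} recently obtained the ratio $3$ for preemptive scheduling with a nonclairvoyant algorithm. Algorithms that assign each job to a machine at its release are studied in~\cite{Jag}. Table~\ref{tab:results} summarizes the bounds for our model.

\begin{table}[htb]
\centering\small
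\begin{tabular}{lllll}
\toprule
&\multicolumn{2}{c}{deterministic}&\multicolumn{2}{c}{randomized}\\
problem&lower bound&upper bound&lower bound&upper bound\\
\midrule
\abc{R}{r_j}{\max w_jC_j}&$\ph^2$&$\ph^2$&$\ph^2$&$\ph^2$\\
\abc{R}{r_j,prec}{\max w_jC_j}&$3$&$3$&$3$&$3$\\
\abc{R}{r_j,prec}{\sum w_jC_j}&$1+1/\ln2$&$3$ \cite{BKL}&$1+1/\ln2$&$1+1/\ln2$ \cite{BKL}\\
\abc{R}{r_j}{\sum w_jC_j}&$2.01$&$\ph^2$&$e/(e-1)$ \cite{SV}&$1+1/\ln2$ \cite{BKL}\\
\bottomrule
\end{tabular}
\caption{Bounds on the optimal competitive ratio. Entries without a citation are proved in this paper.}
\label{tab:results}
\end{table}

\paragraph{More general objectives.}
Bansal and Pruhs~\cite{BP} studied arbitrary job-dependent cost functions offline, on a single machine with preemption. The approximation schemes of~\cite{GMMW} cover monomial costs for a fixed exponent and a fixed number of machines; on unrelated machines they require preemption.

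\paragraph{Makespan.}
For the unweighted makespan, scheduling in batches is $2$-competitive in every machine environment considered here~\cite{SWW}. Theorem~\ref{thm:main} shows that weights raise the optimal ratio on unrelated machines to $\ph^2$. Competitive-ratio approximation schemes for jobs that arrive in a list appear in~\cite{MW}.

\section{Proofs of Section~\ref{sec:rand}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
We have $\gamma\approx0.5573$ and $1/\ln2=2-\gamma$. Write the left-hand side as
\[
G(\rho,\theta)=(\rho-1)\Bigl(\frac\gamma\rho+\frac{\gamma\theta}\rho+\frac{1-\gamma}\theta\Bigr),
\]
and let $\rho_0=\gamma/(1-\gamma)\approx1.259$.

Let $\rho\ge\rho_0$. Then $\gamma/\rho\le1-\gamma\le(1-\gamma)/\theta^2$, so $G$ is nonincreasing in $\theta$ on $(0,1]$. It remains to show that
\[
q(\rho)=G(\rho,1)-\log_2\rho=2\gamma\Bigl(1-\frac1\rho\Bigr)+(1-\gamma)(\rho-1)-(2-\gamma)\ln\rho
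\]
is nonnegative. Differentiating gives $\rho^2q'(\rho)=\bigl((1-\gamma)\rho-\gamma\bigr)(\rho-2)$. So on $[\rho_0,\infty)$ the function $q$ is smallest at $\rho=2$, where $q(2)=\gamma+(1-\gamma)-1=0$.

Let $1<\rho\le\rho_0$, and put $\beta=\sqrt{\gamma(1-\gamma)}>0.49$. The inequality of arithmetic and geometric means gives $\gamma\theta/\rho+(1-\gamma)/\theta\ge2\beta/\sqrt\rho$. Moreover $\gamma/\sqrt\rho\ge\gamma/\sqrt{\rho_0}=\beta$. Using $(\rho-1)/\sqrt\rho\ge\ln\rho$ and $3\beta>1.47>1/\ln2$, we obtain
\[
G(\rho,\theta)\ge3\beta\,\frac{\rho-1}{\sqrt\rho}\ge3\beta\ln\rho\ge\log_2\rho.\qedhere
\]
\end{proof}

\end{document}
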